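\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\form}{\mathcal{E}}
\newcommand{\dom}{\mathcal{F}}
\newcommand{\lip}{C_0^{\mathrm{lip}}}

\begin{document}

\title[Semi-Dirichlet forms of jump type]{Lower bounded semi-Dirichlet forms of jump type: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a jump kernel, not necessarily symmetric, on a locally compact separable metric space $E$ carrying a Radon measure $m$. Fukushima and Uemura proved that $k$ determines a regular lower bounded semi-Dirichlet form on $L^2(E;m)$, and with it a Hunt process, when the symmetric part of $k$ suitably controls the antisymmetric part. We give a short proof, valid under the weaker hypothesis of Schilling and Wang. The form is written as one inner product of two functions on $E\times E$. The lower bound and the sector condition then come from one polarization identity, and the contraction property holds because the integrand is nonnegative at every point. The proof uses neither resolvents nor weak convergence, and it improves both constants in the original theorem.
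\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(E,d)$ be a locally compact separable metric space and $m$ a Radon measure on it with full support. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(E;m)$. The continuous functions with compact support form the space $C_0(E)$, and $\lip(E)$ consists of those that are Lipschitz. Our subject is the theorem of Fukushima and Uemura \cite[Proposition 2.1 and Theorem 2.1]{FU}, which builds a semi-Dirichlet form from a Borel kernel $k\ge0$ on $\Omega=\{(x,y)\in E\times E:x\ne y\}$.

We use the terminology of \cite{FU}. Suppose that $\eta$ is a bilinear form on a dense subspace $\dom$ of $L^2(E;m)$ that is stable under $u\mapsto u\wedge1$, and put $\eta_\beta(u,v)=\eta(u,v)+\beta(u,v)$. Then $(\eta,\dom)$ is a \emph{lower bounded closed form} with constants $\beta_0\ge0$ and $K\ge1$ when the following hold.
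\begin{itemize}
\item[(B.1)] $\eta_{\beta_0}(u,u)\ge0$ for $u\in\dom$.
\item[(B.2)] $|\eta(u,v)|\le K\eta_{\beta_0}(u,u)^{1/2}\eta_{\beta_0}(v,v)^{1/2}$ for $u,v\in\dom$.
\item[(B.3)] For $\alpha>\beta_0$, the norm $\eta_\alpha(u,u)^{1/2}$ on $\dom$ is complete.
\end{itemize}
It is a \emph{lower bounded semi-Dirichlet form} if it also has the contraction property: with $Uu=(0\vee u)\wedge1$,
\begin{equation}\label{contr}
Uu\in\dom\quad\text{and}\quad\eta(Uu,u-Uu)\ge0,\qquad u\in\dom.
\end{equation}
It is \emph{regular} if $\dom\cap C_0(E)$ is dense both in $C_0(E)$, for the uniform norm, and in $\dom$, for the norms in (B.3). A symmetric Dirichlet form $(\form,\dom)$ is a \emph{reference form} of $\eta$ if $\eta_\alpha(u,u)$ is comparable to $\form_1(u,u)$ on $\dom$ for each $\alpha>\beta_0$.

Split $k$ into the parts
\[
k_s(x,y)=\tfrac12\bigl(k(x,y)+k(y,x)\bigr),\qquad
k_a(x,y)=\tfrac12\bigl(k(x,y)-k(y,x)\bigr),
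\]
and define
\begin{equation}\label{sym}
\form(u,v)=\iint_\Omega(u(x)-u(y))(v(x)-v(y))\,k_s(x,y)\,m(dx)m(dy)
\end{equation}
on $\dom^r=\{u\in L^2(E;m):\form(u,u)<\infty\}$. The $\form_1$-closure of $\lip(E)$ in $\dom^r$ is denoted by $\dom^0$. For $u,v\in\lip(E)$, consider the truncations
\begin{equation}\label{trunc}
\mathcal L^nu(x)=\int_{d(x,y)>1/n}(u(y)-u(x))k(x,y)\,m(dy),\qquad
\eta^n(u,v)=-\int_E v\,\mathcal L^nu\,dm.
\end{equation}
Under conditions recalled in Section~\ref{sec2}, Fukushima and Uemura showed that $\eta^n(u,v)$ converges to
\begin{equation}\label{split}
\eta(u,v)=\tfrac12\form(u,v)+\iint_\Omega(u(x)-u(y))v(y)\,k_a(x,y)\,m(dx)m(dy),
\end{equation}
and that the limit extends to a regular lower bounded semi-Dirichlet form on $\dom^0$ with reference form $\form$.

Their proof estimates the two terms of \eqref{split} separately. The second term has no fixed sign at $(Uu,u-Uu)$, so \eqref{contr} is first obtained for Lipschitz $u$ from the truncations. It is then carried to $\dom^0$ by a method of Ma and R\"ockner \cite{MR}, which involves the dual resolvent, weak convergence for $\eta$ and for its dual, and lower semicontinuity. Schilling and Wang \cite[Theorem 1.1]{SW} weakened the hypotheses and shortened the proof of \eqref{split}. For the semi-Dirichlet property they refer back to the argument of \cite{FU}. On $\mathbb R^d$, Felsinger, Kassmann and Voigt \cite{FKV} proved continuity and a G\aa rding inequality on $\dom^r$ under a still weaker condition, again by separating $k_s$ from $k_a$. For a recent use of the construction, see \cite{KOTU}.

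We keep the two terms together and work with
\begin{equation}\label{one}
\eta(u,v)=\frac12\iint_\Omega(u(x)-u(y))\bigl(v(x)k(x,y)-v(y)k(y,x)\bigr)\,m(dx)m(dy).
\end{equation}
This integral converges absolutely for all $u,v\in\dom^r$, so there is nothing to extend. It is an inner product, so a single polarization gives (B.1) and (B.2) and the lower estimate needed for (B.3). Its integrand is nonnegative at $(Uu,u-Uu)$, which gives the inequality in \eqref{contr} without approximation.

The ingredients have the following sources. The second factor in \eqref{one} is the flow that Gaudilli\`ere and Landim \cite[Section 2]{GL} attach to a function on a finite nonreversible Markov chain, and our inner product is the analogue of theirs. They work relative to an invariant measure, which $m$ need not be. Condition \eqref{H} below and its comparison with the original hypotheses come from \cite{SW}. The sign inequality \eqref{sign} is the one applied to $\eta^n$ in \cite{FU}; a termwise sign argument on finite sets also appears in \cite{Ito}. Our contribution is to base the whole construction on \eqref{one}.

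Section~\ref{sec2} contains the proof, which needs only basic integration theory. Section~\ref{sec3} records the resulting Hunt processes. The later results of \cite{FU}, on dual semigroups, stable-like processes and boundary behaviour, are not revisited.

\section{Construction of the form from the flow of $k$}\label{sec2}

Put $\theta=k_a/k_s$ where $k_s>0$, and $\theta=0$ elsewhere. Then $\theta$ is antisymmetric and $|\theta|\le1$. Our standing assumptions are
\begin{gather}
M_s\in L^1_{\mathrm{loc}}(E;m),\quad\text{where }
M_s(x)=\int_{y\ne x}\bigl(1\wedge d(x,y)^2\bigr)k_s(x,y)\,m(dy),\label{M}\\
H:=\sup_{x\in E}\int_{y\ne x}\theta(x,y)^2k_s(x,y)\,m(dy)<\infty.\label{H}
\end{gather}
The hypotheses of \cite{FU} are that $M_s\in L^2_{\mathrm{loc}}(E;m)$ and that, for some $\gamma\in(0,1]$ and finite $C_1,C_2,C_3$,
\begin{equation}\label{FUcond}
\begin{gathered}
\sup_x\int_{d(x,y)\ge1}|k_a(x,y)|\,m(dy)=C_1,\qquad
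\sup_x\int_{0<d(x,y)<1}|k_a(x,y)|^\gamma\,m(dy)=C_2,\\
|k_a(x,y)|^{2-\gamma}\le C_3k_s(x,y)\quad\text{if }0<d(x,y)\le1.
\end{gathered}
\end{equation}
They imply \eqref{M} and \eqref{H}. Indeed, $\theta^2k_s\le|k_a|$ everywhere and $\theta^2k_s\le C_3|k_a|^\gamma$ where $d(x,y)<1$, so
\begin{equation}\label{HC}
H\le C_1+C_2C_3.
\end{equation}

Let $J(dx,dy)=k_s(x,y)m(dx)m(dy)$, a symmetric measure on $\Omega$, and let $\langle\cdot,\cdot\rangle_J$ and $\|\cdot\|_J$ refer to $L^2(\Omega;J)$. To a function $v$ on $E$ we attach two functions on $\Omega$:
\[
\nabla v=v(x)-v(y),\qquad \Phi v=(1+\theta)v(x)-(1-\theta)v(y).
\]
Thus $\form(u,v)=\langle\nabla u,\nabla v\rangle_J$ and
\begin{equation}\label{flow}
k_s\,\Phi v=v(x)k(x,y)-v(y)k(y,x).
\end{equation}
By \eqref{H} and the symmetry of $\theta^2J$, we have $\|\theta v(x)\|_J=\|\theta v(y)\|_J\le\sqrt H\|v\|$. Since $\Phi v-\nabla v=\theta v(x)+\theta v(y)$, it follows that
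\begin{equation}\label{key}
\|\Phi v-\nabla v\|_J\le2\sqrt H\,\|v\|,\qquad v\in L^2(E;m).
\end{equation}
In particular $\Phi v\in L^2(\Omega;J)$ for $v\in\dom^r$, and we may \emph{define}
\begin{equation}\label{def}
\eta(u,v)=\tfrac12\langle\nabla u,\Phi v\rangle_J,\qquad u,v\in\dom^r.
\end{equation}
By \eqref{flow}, this is the integral \eqref{one}.

We shall need the classical fact that $(\form,\dom^0)$ is a regular symmetric Dirichlet form (see \cite[Example 1.2.4]{FOT}). It concerns $k_s$ alone and is quoted in both \cite{FU} and \cite{SW}. We include a proof for completeness.

\begin{lemma}\label{lem}
\textup{(i)} $(\dom^r,\form_1)$ is a Hilbert space containing $\lip(E)$, and $\lip(E)$ is dense in $C_0(E)$ and in $L^2(E;m)$.

\textup{(ii)} If $\varphi:\mathbb R\to\mathbb R$ is $1$-Lipschitz and $\varphi(0)=0$, then $u\mapsto\varphi(u)$ maps each of $\dom^r$ and $\dom^0$ into itself and does not increase $\form$.
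\end{lemma}

\begin{proof}
As $J\ll m\otimes m$, convergence $u_j\to u$ $m$-a.e.\ implies $\nabla u_j\to\nabla u$ $J$-a.e.

(i) An $\form_1$-Cauchy sequence $u_j$ has a limit $u$ in $L^2(E;m)$, and $\nabla u_j$ has a limit in $L^2(\Omega;J)$. Passing to an a.e.\ convergent subsequence identifies the latter as $\nabla u$, which proves completeness. For $u\in\lip(E)$ with support $S$, we have $(\nabla u)^2\le c\,(1\wedge d^2)(1_S(x)+1_S(y))$, and this is $J$-integrable by \eqref{M}. For $0\le f\in C_0(E)$, the Lipschitz functions $f_j(x)=\inf_y\{f(y)+j\,d(x,y)\}$ satisfy $0\le f_j\le f$ and converge to $f$ uniformly. This gives both density statements.

(ii) We have $|\varphi(u)|\le|u|$ and $|\nabla\varphi(u)|\le|\nabla u|$, so only the stability of $\dom^0$ remains. Given $u\in\dom^0$, take $u_j\in\lip(E)$ with $\sum_j\form_1(u_j-u,u_j-u)<\infty$. Then $u_j\to u$ $m$-a.e., and
\[
|\nabla\varphi(u_j)|\le|\nabla u|+\Bigl(\sum_i(\nabla u_i-\nabla u)^2\Bigr)^{1/2}\in L^2(\Omega;J).
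\]
Hence $\nabla\varphi(u_j)\to\nabla\varphi(u)$ in $L^2(\Omega;J)$ by dominated convergence. Also $\|\varphi(u_j)-\varphi(u)\|\le\|u_j-u\|\to0$. Since $\varphi(u_j)\in\lip(E)$, we conclude that $\varphi(u)\in\dom^0$.
\end{proof}

The next statement identifies \eqref{def} with the form of Fukushima and Uemura.

\begin{prop}\label{prop}
Assume \eqref{M} and \eqref{H}. Then $\eta^n(u,v)\to\eta(u,v)$ for $u,v\in\lip(E)$. Formula \eqref{split} holds for all $u,v\in\dom^r$, and its integral converges absolutely.
\end{prop}

\begin{proof}
Let $u,v\in\lip(E)$. On the symmetric set $\Omega_n=\{d(x,y)>1/n\}$ we have $k\le2n^2(1\wedge d^2)k_s$. By \eqref{M}, therefore, $\eta^n(u,v)$ is an absolutely convergent double integral. Averaging it with the integral obtained by exchanging $x$ and $y$, and using \eqref{flow}, we get
\[
\eta^n(u,v)=\iint_{\Omega_n}(u(x)-u(y))v(x)k(x,y)\,m(dx)m(dy)
=\frac12\int_{\Omega_n}\nabla u\,\Phi v\,dJ.
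\]
This tends to $\eta(u,v)$ because $\nabla u\,\Phi v\in L^1(\Omega;J)$.

For \eqref{split}, insert $\Phi v=\nabla v+\theta v(x)+\theta v(y)$ into \eqref{def}. All three summands lie in $L^2(\Omega;J)$, and the last two contribute equally because $\theta\nabla u$ is symmetric.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{M} and \eqref{H}, and let $\beta_0\ge H$. Then $(\eta,\dom^0)$ is a regular lower bounded semi-Dirichlet form on $L^2(E;m)$ with constants $\beta_0$ and $K=2$, and $(\form,\dom^0)$ is a reference form of it. Apart from regularity, the same assertions hold with $\dom^r$ in place of $\dom^0$.
\end{theorem}

\begin{proof}
Let $\dom$ be $\dom^0$ or $\dom^r$, and let $u,v\in\dom$. By \eqref{def},
\[
4\eta(u,u)=\|\nabla u\|_J^2+\|\Phi u\|_J^2-\|\Phi u-\nabla u\|_J^2,
\]
so \eqref{key} yields
\begin{equation}\label{polar}
\|\nabla u\|_J^2+\|\Phi u\|_J^2\le4\eta_H(u,u)\le4\eta_{\beta_0}(u,u).
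\end{equation}
This contains (B.1). It also gives (B.2), since
\[
|\eta(u,v)|\le\tfrac12\|\nabla u\|_J\|\Phi v\|_J
\le2\,\eta_{\beta_0}(u,u)^{1/2}\eta_{\beta_0}(v,v)^{1/2}.
\]
By \eqref{key} again, $\eta(u,u)\le\frac12\|\nabla u\|_J^2+\sqrt H\|\nabla u\|_J\|u\|$. Together with \eqref{polar}, this shows that for $\alpha>\beta_0$
\begin{equation}\label{comp}
\tfrac14\form(u,u)+(\alpha-H)\|u\|^2\le\eta_\alpha(u,u)\le\form(u,u)+\bigl(\alpha+\tfrac H2\bigr)\|u\|^2.
\end{equation}
Thus $\eta_\alpha$ is comparable to $\form_1$. Lemma~\ref{lem} now supplies (B.3), the density of $\dom$, its stability under $u\mapsto u\wedge1$ and under $U$, and the regularity of $(\eta,\dom^0)$.

It remains to prove the inequality in \eqref{contr}. Put $w=Uu$ and $v=u-Uu$. Then $0\le w\le1$, with $w(x)=1$ where $v(x)>0$ and $w(x)=0$ where $v(x)<0$. Hence
\begin{equation}\label{sign}
(w(x)-w(y))\,v(x)\ge0\qquad\text{for all }x,y\in E.
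\end{equation}
Since $|\theta|\le1$, we have at every point of $\Omega$
\[
\nabla w\,\Phi v=(1+\theta)(w(x)-w(y))v(x)+(1-\theta)(w(y)-w(x))v(y)\ge0.
\]
Integration against $J$ gives $\eta(w,v)\ge0$.
\end{proof}

\begin{cor}[Fukushima--Uemura]\label{corFU}
Assume $M_s\in L^2_{\mathrm{loc}}(E;m)$ and \eqref{FUcond}. Then $\lim_n\eta^n$ exists on $\lip(E)\times\lip(E)$ and is given by \eqref{split}. Its unique $\form_1$-continuous extension to $\dom^0\times\dom^0$ is a regular lower bounded semi-Dirichlet form with reference form $(\form,\dom^0)$ and with constants
\[
\beta_0=8(C_1\vee C_2C_3),\qquad K=2\sqrt2.
\]
One may even take $\beta_0=C_1+C_2C_3$ and $K=2$. The same is true for the kernel $k^*(x,y)=k(y,x)$, with the same domain.
\end{cor}

\begin{proof}
Combine \eqref{HC}, Proposition~\ref{prop} and Theorem~\ref{main}. The form \eqref{def} is $\form_1$-continuous by \eqref{key}, so it is the extension in question. Replacing $k$ by $k^*$ changes only the sign of $\theta$.
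\end{proof}

\begin{remark}
Inequality \eqref{sign} remains true when $U$ is the nearest-point map onto any closed interval containing $0$. The same proof therefore gives $\eta(u\wedge a,u-u\wedge a)\ge0$ for all $a\ge0$, which is the version of the Markov property used in \cite{O}.
\end{remark}

\section{Hunt processes on $E$ and on its open subsets}\label{sec3}

The step from forms to processes is the same as in \cite{FU}. It rests on the following general theorem of Carrillo Menendez \cite{C}, which played no part in Section~\ref{sec2}. See \cite[Section 3.3]{O} for a proof, and \cite{O} for the notions of capacity and quasi-continuity.

\emph{Let $\{T_t\}$ be the semigroup of a regular lower bounded semi-Dirichlet form. There are a Borel set $N$ of zero capacity and a Hunt process on $E\setminus N$ whose resolvent $R_\alpha$ has the following property: for every $\alpha>0$ and every bounded Borel $f\in L^2(E;m)$, the function $R_\alpha f$ is a quasi-continuous version of $\int_0^\infty e^{-\alpha t}T_tf\,dt$.}

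Such a process is said to be \emph{properly associated} with the form.

\begin{cor}
Assume \eqref{M} and \eqref{H}. Then a Hunt process is properly associated with $(\eta,\dom^0)$. Further, let $D\subset E$ be open and nonempty, and put $m_D=m(\cdot\cap D)$. With $(E,m)$ replaced by $(\overline D,m_D)$ or by $(D,m_D)$, formula \eqref{one} defines a regular lower bounded semi-Dirichlet form with constants $\beta_0=H$ and $K=2$, and a Hunt process is properly associated with it.
\end{cor}

\begin{proof}
Both $\overline D$ and $D$ are locally compact separable metric spaces on which $m_D$ is a Radon measure with full support. Restricting $k$ and $m$ can only decrease $M_s$ and $H$. Hence Theorem~\ref{main} applies on each of $E$, $\overline D$ and $D$, and the theorem just quoted provides the processes.
\end{proof}

Under the hypotheses of \cite{FU}, these are the processes denoted there by $X^0$, $X^{\bar D}$ and $X^{D,0}$.

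\begin{thebibliography}{99}

\bibitem{C}
S. Carrillo Menendez,
Processus de Markov associ\'e \`a une forme de Dirichlet non sym\'etrique,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{33} (1975), 139--154.

\bibitem{FKV}
M. Felsinger, M. Kassmann and P. Voigt,
The Dirichlet problem for nonlocal operators,
\emph{Math. Z.} \textbf{279} (2015), 779--809; arXiv:1309.5028.

\bibitem{FOT}
M. Fukushima, Y. Oshima and M. Takeda,
\emph{Dirichlet Forms and Symmetric Markov Processes},
de Gruyter, Berlin, 1994.

\bibitem{FU}
M. Fukushima and T. Uemura,
Jump-type Hunt processes generated by lower bounded semi-Dirichlet forms,
\emph{Ann. Probab.} \textbf{40} (2012), 858--889; arXiv:1204.2944.

\bibitem{GL}
A. Gaudilli\`ere and C. Landim,
A Dirichlet principle for non reversible Markov chains and some recurrence theorems,
\emph{Probab. Theory Related Fields} \textbf{158} (2014), 55--89; arXiv:1111.2445.

\bibitem{Ito}
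H. Ito,
Discrete approximation of semi-Dirichlet forms with non-symmetric perturbations of resistance forms,
preprint (2026), arXiv:2605.27974.

\bibitem{KOTU}
K. Kuwae, T. Ooi, K. Tsuchida and T. Uemura,
Energy integrals and asymmetric co-potentials for closed forms,
preprint (2026), arXiv:2607.00853.

\bibitem{MR}
Z.-M. Ma and M. R\"ockner,
\emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms},
Springer, Berlin, 1992.

\bibitem{O}
Y. Oshima,
\emph{Semi-Dirichlet Forms and Markov Processes},
de Gruyter, Berlin, 2013.

\bibitem{SW}
R. L. Schilling and J. Wang,
Lower bounded semi-Dirichlet forms associated with L\'evy type operators,
in \emph{Festschrift Masatoshi Fukushima}, World Scientific, 2015; arXiv:1108.3499.

\end{thebibliography}

\end{document}
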